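\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
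\title{Sharp Noise Regularity and a Beale--Kato--Majda Criterion for the Stochastic Euler Equations with Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the incompressible Euler equations on $\T^d$, in velocity form, with Stratonovich transport or transport-stretching noise. A unique maximal strong solution is constructed in $W^{s,p}$ for every $d\ge2$, $2\le p<\infty$ and $s>1+d/p$. For both noises it persists until the vorticity leaves $L^1_tB^0_{\infty,\infty}$. The noise need be no smoother than the solution if it is spatially homogeneous or, when $p=2$, non-degenerate. When $p=2$, half a derivative more suffices with no structural assumption. We show that the first requirement is necessary for Kraichnan noise, and that for $d\ge3$ the half derivative cannot be reduced once a smooth adapted drift is allowed.
\end{abstract}

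\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic Euler equation on the torus $\T^d=\R^d/2\pi\mathbb Z^d$, $d\ge 2$,
\begin{equation}\label{strat}
u_t=u_0-\int_0^t\cP\cG_{u+v}u\,dt'+\sum_{i=1}^\infty\int_0^t\cP\cG_{\xi_i}u\circ dW^i .
\end{equation}
Here $\cP$ is the Leray Projector, the $W^i$ are independent Brownian motions and the $\xi_i$ are divergence-free vector fields. The operator $\cG_w$ is either the transport operator $\cL_w$ or the transport-stretching operator $B_w$,
\[
\cL_wf=(w\cdot\nabla)f,\qquad B_wf=\cL_wf+\sum_jf^j\nabla w^j .
\]
In both cases $\cP\cG_uu=\cP\cL_uu$. The field $v$ is a given adapted drift, such as the It\^o--Stokes drift of [\cite{DP}]; the usual stochastic Euler equation is the case $v=0$. With $G_w=\cP\cG_w$ and $G_i=G_{\xi_i}$, the It\^o form of \eqref{strat} is
\begin{equation}\label{ito}
u_t=u_0-\int_0^tG_{u+v}u\,dt'+\frac12\int_0^t\sum_iG_i^2u\,dt'+\sum_i\int_0^tG_iu\,dW^i .
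\end{equation}

Transport noise goes back to Kraichnan [\cite{Kr}], and the stretching term comes from the variational principle of Holm [\cite{Holm}]. With stretching, the vorticity solves a local equation. This gave local existence and the Beale--Kato--Majda criterion [\cite{BKM}] in [\cite{CFH}], and for rough drivers in [\cite{CHLN}]. A $W^{m,p}$ theory for noise containing no derivative of $u$ is in [\cite{GV}].

The closest work to ours is that of Goodair [\cite{G}], who closed the Sobolev estimates for the projected noise without stretching. For $d=3$, $v=0$ and integers $m\ge3$ he obtained a unique maximal $W^{m,2}$ solution for both noises, provided that $\xi_i\in W^{m+6,\infty}$ and $\sum_i\norm{\xi_i}^2_{W^{m+5,\infty}}<\infty$. That solution persists until blow-up of the velocity in $L^1_tW^{1,\infty}$, which is suggested there to be the best one can expect without the vorticity form. More recently Karlsen, Tang and Wang [\cite{KTW}], following [\cite{TW}], developed a local theory with a blow-up criterion in every dimension for pseudo-differential noise, which includes transport by smooth fields. Jiao and Romito [\cite{JR}] treat finitely many smooth fields, and a nonlocal generalisation, in $H^s(\T^3)$ with $s>5/2$.

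Our main contribution is to determine how regular the noise has to be. In the setting of [\cite{G}] we require only $\sum_i\norm{\xi_i}_{H^{m+1/2}}^2<\infty$, and only $\sum_i\norm{\xi_i}^2_{H^m}<\infty$ if the noise is homogeneous or non-degenerate. Examples show that the exponent $m$ cannot be lowered, and that $m+\frac12$ cannot be lowered for the class of equations \eqref{ito}. Secondly, we prove the Beale--Kato--Majda criterion for both noises, in the Besov form due to [\cite{KOT}] in the deterministic case. We know of no earlier vorticity criterion for transport noise without stretching. Thirdly, we cover all real $s>1+d/p$ and $2\le p<\infty$. Already without noise the endpoint $H^{1+d/2}$ is ill-posed for $d=2,3$ [\cite{BL}].

The obstacle to low regularity is the field $b=\sum_i\cL_{\xi_i}\xi_i$ in the It\^o corrector, which is one derivative rougher than the noise. We measure the solution in coordinates $y=\Phi(x)$ and regard the norm as a function of the pair $(\Phi,u)$. This function is invariant under relabelling of the fluid particles. Differentiating the invariance twice gives all the cancellations at once, and replaces $b$ by $\sum_i\cL_{\xi_i}^2\Phi$, which a good choice of $\Phi$ makes regular. The pressure produces a second rough term, but it is a gradient and can be integrated by parts. The blow-up criterion needs no vorticity equation, because the logarithm of the norm obeys the deterministic inequality up to a martingale with bounded rate of quadratic variation.

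Several ideas are borrowed. Removing a drift by a change of variables is due to Zvonkin [\cite{Z}]; see also [\cite{FGP}]. Smooth dependence of conjugated operators on a diffeomorphism is the observation of Ebin and Marsden [\cite{EM}], used for stochastic forcing in [\cite{BMS}]. Logarithmic Lyapunov functions appear in [\cite{TW}, \cite{BMX}], and approximation by mollified data in [\cite{BS}].

Some questions are left open. Our example for the half derivative uses $v\neq0$ and $d\ge3$. For $v=0$ and degenerate noise with $b\notin H^s$, we do not decide what happens for regularity in $[s,s+\frac12)$. For $p>2$ we always assume $b\in W^{s,p}$. Global regularity in two dimensions without stretching, which is related to an open problem in [\cite{KTW}], is not settled here. The paper is arranged as follows.
\begin{itemize}
\item The rest of this section fixes notation and states the results.
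\item Section \ref{sec noise} constructs the coordinates and proves the estimates on the noise.
\item Section \ref{sec sol} proves existence, uniqueness and the blow-up criterion.
\item Section \ref{sec opt} contains the two examples.
\item Appendix \ref{app} states the variational result that we use.
\end{itemize}

\subsection{Functional Analytic Preliminaries}

Fix $2\le p<\infty$ and $s>1+d/p$, and write $s=m+\alpha$ with $m\in\mathbb N$ and $0\le\alpha<1$. The norm of the Sobolev--Slobodeckij space $W^{r,p}$ is $\norm{\cdot}_r$. We put $H^r=W^{r,2}$ and $\norm{\cdot}_\Lip=\norm{\cdot}_{W^{1,\infty}}$. A subscript $\sigma$ denotes divergence-free fields of zero mean, and $\cP$ is the orthogonal projection onto $L^2_\sigma$. We use $(\nabla f)_{jl}=\partial_lf^j$ and $\curl f=\nabla f-\nabla f^T$. Fix $0<\gamma<\min(1,s-1-d/p)$, so that $W^{s,p}\subset C^{1,\gamma}$.

We need the standard product estimates (see [\cite{RS}] Chapter 4 and [\cite{Tay}] Chapter 13)
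\begin{align}
\norm{fg}_r&\lesssim\norm f_{s-1}\norm g_r, &&r\in\{\alpha,\alpha+1,\dots,s-1\},\label{prod}\\
\norm{\nabla^jf\,\nabla^lg}_r&\lesssim\norm f_{L^\infty}\norm g_{r+j+l}+\norm g_{L^\infty}\norm f_{r+j+l},&&r\ge0,\ j,l\in\mathbb N\cup\{0\}.\label{moser}
\end{align}
By Mikhlin's theorem, $\norm f_s\simeq\norm{\dv f}_{s-1}+\norm{\curl f}_{s-1}$ for fields of zero mean. For $f\in W^{s,p}_\sigma$ we have the logarithmic inequality of [\cite{KOT}],
\begin{equation}\label{log}
\norm f_\Lip\lesssim1+\norm{\curl f}_{B^0_{\infty,\infty}}\log(e+\norm f_s).
\end{equation}
Finally let $\Lambda=(1-\Delta)^{1/2}$ and $\inner fg_{H^r}=\inner{\Lambda^rf}{\Lambda^rg}_{L^2}$. For $r>1+d/2$ and $\dv w=0$, the commutator estimate of [\cite{KP}] gives
\begin{equation}\label{KP}
|\inner{\cL_wf}g_{H^r}+\inner f{\cL_wg}_{H^r}|\lesssim\norm w_{H^r}\norm f_{H^r}\norm g_{H^r}.
\end{equation}

\subsection{Stochastic Preliminaries}

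We work on a filtered probability space satisfying the usual conditions. The datum $u_0$ is $\mathcal F_0$-measurable with values in $W^{s,p}_\sigma$. The drift $v$ is adapted, with continuous paths in $W^{s,p}_\sigma$. No moments are assumed.

Suppose that $(M^n)$ are continuous martingales with $M^n_0=0$ and $d[M^n]\le C\,dt$. Doob's inequality with the Borel--Cantelli lemma, and Kolmogorov's criterion, give for every $T$
\begin{equation}\label{mart}
\sup_{[0,T]}|M^n|=o(n)\quad\text{a.s.},\qquad \sup_n\E\norm{M^n}_{C^{1/4}[0,T]}\le C_T .
\end{equation}
By Fatou's lemma, $\liminf_n\norm{M^n}_{C^{1/4}[0,T]}<\infty$ almost surely.

\subsection{Transport and Transport-Stretching Noise}

Let $(g_i)$ be independent standard Gaussians on an auxiliary space with expectation $\E'$. We say that \emph{the noise lies in $W^{s,p}$} if each $\xi_i\in W^{s,p}_\sigma$ and the series $\boldsymbol\xi=\sum_ig_i\xi_i$ converges in $W^{s,p}$ in mean square. We then put $[\xi]^2=\E'\norm{\boldsymbol\xi}_s^2$. This property is equivalent to $\sum_i\norm{\xi_i}_s^2<\infty$ when $p=2$, and follows from it when $p>2$. For a bounded bilinear map $\mathsf b$ from $W^{s,p}\times W^{s,p}$ to a Banach space,
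\begin{equation}\label{gauss}
\sum_i\mathsf b(\xi_i,\xi_i)=\E'\mathsf b(\boldsymbol\xi,\boldsymbol\xi),\qquad\Big\lVert\sum_i\mathsf b(\xi_i,\xi_i)\Big\rVert\le\norm{\mathsf b}\,[\xi]^2 .
\end{equation}
All sums over $i$ are estimated in this way. In particular $b=\sum_i\cL_{\xi_i}\xi_i$ satisfies $\norm b_{s-1}\lesssim[\xi]^2$. Since $\cP B_wf=\cP((\curl f)w)$, for both noises we have
\begin{equation}\label{Gbound}
\norm{G_wf}_{H^j}\lesssim\norm w_\Lip\norm f_{H^{j+1}}\quad(j=-1,0,1),\qquad\norm{G_wf}_{L^2}\lesssim\norm w_{L^2}\norm f_\Lip .
\end{equation}

\subsection{Main Results}

We first state the estimates on the noise, and then the solution theory and its optimality. The constant $\delta=\delta(d,s,p)>0$ below is fixed in Subsection \ref{subs norms}.

\begin{definition}
Let the noise lie in $W^{s,p}$. A map $\Phi=\id+\psi$, with $\psi$ periodic, is \emph{admissible with bound $K$} if
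\[
\norm\psi_s\le\delta,\qquad[\xi]+\norm\psi_{s+1}+\Big\lVert\sum_i\cL_{\xi_i}^2\Phi\Big\rVert_s\le K,
\]
and $\psi=0$ in the case $p>2$.
\end{definition}

\begin{proposition}\label{main prop}
Let the $\xi_i$ and $\psi$ be trigonometric polynomials of bounded degree, and let $\Phi$ be admissible with bound $K$. There is a $C^2$ functional $N$, such that $N^{1/p}$ is an equivalent norm on $W^{s,p}_\sigma$, satisfying for all smooth $f,w\in L^2_\sigma$
\begin{align}
\Big|\sum_i\big(DN(f)[G_i^2f]+D^2N(f)[G_if,G_if]\big)\Big|&\le C\norm f_s^p,\label{est2}\\
|DN(f)[G_wf]|&\le C\big(\norm w_\Lip\norm f_s+\norm w_s\norm f_\Lip\big)\norm f_s^{p-1}.\label{est1}
\end{align}
The constant $C$ and the constants in the equivalence depend only on $d,s,p,K$.
\end{proposition}

\begin{definition}
A \emph{local strong solution} is a pair $(u,\tau)$, where $\tau$ is a stopping time with $0<\tau<\infty$ a.s.\ and $u=u_{\cdot\wedge\tau}$ is adapted with continuous paths in $W^{s,p}_\sigma$, such that \eqref{ito} stopped at $\tau$ holds in $H^{-1}$.

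A \emph{maximal strong solution} is a pair $(u,\Theta)$ with two properties. First, there are stopping times $\tau_j\uparrow\Theta\in(0,\infty]$ such that each $(u_{\cdot\wedge\tau_j},\tau_j)$ is a local strong solution. Second, every local strong solution $(\bar u,\tau)$ satisfies $\tau<\Theta$ and $\bar u=u$ on $[0,\tau]$ a.s. In particular it is unique.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge2$, $2\le p<\infty$ and $s>1+d/p$, and let $\cG$ be either $\cL$ or $B$. Suppose that the noise lies in $W^{s,p}$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\sum_i\cL_{\xi_i}\xi_i\in W^{s,p}$;
\item[(b)] $p=2$, and $a(x)=\sum_i\xi_i(x)\otimes\xi_i(x)$ is positive definite for every $x$;
\item[(c)] $p=2$, and $\sum_i\norm{\xi_i}^2_{H^{s+1/2}}<\infty$.
\end{enumerate}
Then \eqref{ito} has a maximal strong solution $(u,\Theta)$, and it has these properties:
\begin{enumerate}
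\item Almost surely on $\{\Theta<\infty\}$,
\[
\int_0^\Theta\norm{\curl u_t}_{B^0_{\infty,\infty}}\,dt=\infty,\qquad\text{and hence}\qquad\int_0^\Theta\norm{\curl u_t}_{L^\infty}\,dt=\infty .
\]
\item Every local strong solution satisfies the stopped Stratonovich identity \eqref{strat}, in $H^{-1}$ if $s\ge2$ and in $L^2$ if $s\ge3$.
\end{enumerate}
\end{theorem}

Since $b=\dv a$, condition (a) holds for spatially homogeneous noise. It also holds for any noise lying in $W^{s+1,p}$. Taking $p$ large, the theorem therefore covers data and homogeneous noise of class $C^{1,\eps}$ for any $\eps>0$. Condition (b) is open and dense among sequences in $\ell^2(H^s_\sigma)$.

Equation \eqref{ito} makes sense whenever $\sum_i\norm{\xi_i}_\Lip^2<\infty$, so we can ask what happens for rougher noise. By \emph{Kraichnan noise} we mean the family
\[
\theta_ka_{k,j}\cos(k\cdot x),\qquad\theta_ka_{k,j}\sin(k\cdot x),\qquad k\in\mathbb Z^d\setminus\{0\},\quad 1\le j<d,
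\]
where $(a_{k,j})_j$ is an orthonormal basis of $k^\perp$, $\theta_k=\theta_{-k}$ and $\sum_k\theta_k^2|k|^2<\infty$.

\begin{theorem}\label{optimal}
Let $p=2$, $s>1+d/2$ and $\cG=\cL$.
\begin{enumerate}
\item Take Kraichnan noise, $v=0$ and $u_0=e_2\cos x_1+(e_1-e_2)\cos(x_1+x_2)$. A local strong solution in $H^s$ exists if and only if $\sum_i\norm{\xi_i}_{H^s}^2<\infty$.
\item Let $d\ge3$ and $u_0=e_3\sin x_2$. There are fields with $\sum_i\norm{\xi_i}^2_{H^r}<\infty$ for every $r<s+\frac12$, and a continuous adapted drift $v$ bounded in every $C^\ell$ uniformly in $(t,\omega)$, for which no local strong solution in $H^s$ exists.
\end{enumerate}
\end{theorem}

\section{Estimates on the Noise}\label{sec noise}

Proposition \ref{main prop} is proved in Subsections \ref{subs norms}--\ref{subs transport}. Admissible maps are constructed in Subsection \ref{subs coords}.

\subsection{Norms in Moving Coordinates}\label{subs norms}

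Let $\cU=\{\Phi=\id+\psi:\norm\psi_s<2\delta\}$. The constant $\delta$ will be decreased finitely many times. To begin with we require $\norm{\nabla\psi}_{L^\infty}\le\frac12$ on $\cU$. Then $\Phi$ is a bi-Lipschitz diffeomorphism, and composition with $\Phi^{\pm1}$ is uniformly bounded on $W^{\alpha,p}$. Put $A=(\nabla\Phi)^{-1}$, and let $\nabla_\Phi g=(\nabla g)A$ be the gradient in the coordinates $y=\Phi(x)$. Define
\[
F_\Phi f=\nabla_\Phi f\quad\text{if }\cG=\cL,\qquad F_\Phi f=A^T(\curl f)A\quad\text{if }\cG=B,
\]
and, for tensor fields $g$ with the Euclidean norm,
\[
\mathcal E(\Phi,g)=\int_{\T^d}|g|^pdx+\int_{\T^d}\int_{\R^d}\frac{|g(x+h)-g(x)|^p}{|\Phi(x+h)-\Phi(x)|^{d+\alpha p}}\,dh\,dx .
\]
The second term is omitted when $\alpha=0$. For $0\le\eps\le1$ let $S^\Phi_\eps g=[(1-\eps^2\Delta)^{-1}(g\circ\Phi^{-1})]\circ\Phi$, and set
\[
\cN_\eps(\Phi,f)=\sum_{j=0}^{m-1}\mathcal E\big(\Phi,S_\eps^\Phi\nabla_\Phi^jF_\Phi f\big),\qquad N_\eps=\cN_\eps(\Phi,\cdot),\qquad\cN=\cN_0,\qquad N=N_0 .
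\]
Positive $\eps$ is needed only to prove continuity in time. These functionals are $p$-homogeneous in $f$, so in estimates we may take $\norm f_s=1$.

For a diffeomorphism $\phi$, write $\phi^*f=f\circ\phi$ if $\cG=\cL$ and $\phi^*f=\nabla\phi^T(f\circ\phi)$ if $\cG=B$. If $\phi_t$ is the flow of $w$, then $\frac d{dt}\big|_{t=0}\phi_t^*f=\cG_wf$. We call a functional $\cM$ \emph{invariant} if
\[
\cM(\Phi\circ\phi_t,\phi_t^*f)=\cM(\Phi,f)
\]
for small $t$, whenever $\Phi$ and $f$ are smooth and $\phi_t$ is the flow of a smooth divergence-free field.

\begin{lemma}\label{norms}
For sufficiently small $\delta$ the following hold.
\begin{enumerate}
\item $\cN_\eps$ is invariant and $C^2$ on $\cU\times W^{s,p}$. Its derivatives of order at most two are bounded on $\cU\times\{\norm f_s\le1\}$, uniformly in $\eps$. For $\eps>0$, $S^\Phi_\eps$ is compact on $W^{\alpha,p}$.
\item $N^{1/p}$ is a uniformly convex norm on $W^{s,p}_\sigma$, equivalent to $\norm\cdot_s$ uniformly over $\cU$.
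\item $|\partial_\Phi\cN(\Phi,f)[h]|\lesssim(\norm{\nabla h}_{L^\infty}\norm f_s+\norm h_s\norm{\nabla f}_{L^\infty})\norm f_s^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $(\Phi,f)$ by $(\Phi\circ\phi,\phi^*f)$ composes each $S_\eps^\Phi\nabla_\Phi^jF_\Phi f$ with $\phi$, by the chain rule. Since $\phi$ preserves volume, invariance follows by changing variables in $\mathcal E$.

By \eqref{prod} and a Neumann series, $\Phi\mapsto A$ is smooth into $W^{s-1,p}$ with bounded derivatives. Hence so is $\Phi\mapsto\nabla_\Phi^jF_\Phi$, as a map into the bounded operators from $W^{s,p}$ to $W^{\alpha,p}$. With $J=\det\nabla\Phi$, the function $z=S_\eps^\Phi g$ is the solution of
\[
(1-\eps^2\Delta)z=Jg+(1-J)z+\eps\dv\big((JAA^T-I)\,\eps\nabla z\big).
\]
By Mikhlin's theorem the operators $(\eps\nabla)^l(1-\eps^2\Delta)^{-1}$, $l\le2$, are bounded on $W^{\alpha,p}$ uniformly in $\eps$. Multiplication by $1-J$ or $JAA^T-I$ has norm $O(\delta)$ by \eqref{prod}. So the equation is solved for $(z,\eps\nabla z)\in W^{\alpha,p}$ by a Neumann series. This shows that $S_\eps^\Phi$ is smooth in $\Phi$ uniformly in $\eps$, and that it gains a derivative when $\eps>0$.

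The kernel in $\mathcal E$ is $|h|^{-d-\alpha p}$ times a smooth function of the quotient $(\psi(x+h)-\psi(x))/|h|$ and of $h/|h|$. This quotient depends linearly and boundedly on $\nabla\psi\in L^\infty$, with values in $L^\infty_{x,h}$. As $p\ge2$, the $p$-th power of an $L^p$ norm is $C^2$. This proves item 1.

On $W^{s,p}_\sigma$ we have $\cN(\id,f)\simeq\norm f_s^p$, while $|\cN(\Phi,f)-\cN(\id,f)|\lesssim\delta\norm f_s^p$. The norm $N^{1/p}$ is induced by a linear map into an $L^p$ space of Euclidean-valued functions. Item 2 follows.

For item 3, put $H=\nabla_\Phi h$ and $F=F_\Phi f$. The variation of the kernel contributes at most $C\norm{\nabla h}_{L^\infty}\norm f_s^p$. The variation of $A$ is $-AH$. By the Leibniz rule, the variation of $\nabla_\Phi^jF$ is then a linear combination of contractions of $\nabla_\Phi^lF\otimes\nabla_\Phi^{j-l}H$. Applying \eqref{moser} in the variable $y$ bounds these in $W^{\alpha,p}$ by
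\[
C\norm F_{L^\infty}\norm{H\circ\Phi^{-1}}_{s-1}+C\norm H_{L^\infty}\norm{F\circ\Phi^{-1}}_{s-1}.
\]
Finally, $\norm{g\circ\Phi^{-1}}_{s-1}\simeq\sum_{j<m}\norm{\nabla_\Phi^jg}_\alpha\lesssim\norm g_{s-1}$ by \eqref{prod}.
\end{proof}

All the cancellations come from the next identity.

\begin{lemma}\label{identity}
Let $\cM$ be invariant and $C^2$, and put $M=\cM(\Phi,\cdot)$. Let $\Phi\in\cU$ and $f,w\in L^2_\sigma$ be smooth. Define
\[
z=(I-\cP)\cG_wf,\qquad\varrho=\cG_wz-(I-\cP)\cG_wG_wf,\qquad Y=(\cL_w\Phi,z).
\]
Then, with the derivatives of $\cM$ evaluated at $(\Phi,f)$,
\begin{align}
DM(f)[G_wf]&=-D\cM[Y],\label{id1}\\
DM(f)[G_w^2f]+D^2M(f)[G_wf,G_wf]&=D^2\cM[Y,Y]+D\cM[(\cL_w^2\Phi,\varrho)].\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z=(\Phi,f)$, and let $X$ act on pairs by $X(h,g)=(\cL_wh,\cG_wg)$. Invariance gives $D\cM(Z)[XZ]=0$ for every smooth $Z$. Differentiating this in a smooth direction $V$ gives
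\begin{equation}\label{diffinv}
D^2\cM[XZ,V]+D\cM[XV]=0 .
\end{equation}
The definitions of $z$ and $\varrho$ say that
\[
(0,G_wf)=XZ-Y,\qquad(0,G_w^2f)=X^2Z-2XY+(\cL_w^2\Phi,\varrho).
\]
The first equality gives \eqref{id1}. Insert both into the left side of \eqref{id2}, and use \eqref{diffinv} with $V=XZ$ and with $V=Y$.
\end{proof}

\subsection{Transport-Stretching Noise}

\begin{proof}[Proof of Proposition \ref{main prop} for $\cG=B$]
The operator $B_w$ preserves curl-free fields, so $z$ and $\varrho$ are curl-free. Adding a curl-free field to $f$ does not change $\cN(\Phi,f)$, for any $\Phi$. We may therefore replace $z$ and $\varrho$ by zero in \eqref{id1} and \eqref{id2}. Since $\cL_w\Phi=w+\cL_w\psi$ and $\norm\psi_{s+1}\le K$,
\begin{equation}\label{LPhi}
\norm{\cL_w\Phi}_s\le C\norm w_s,\qquad\norm{\cL_w\Phi}_\Lip\le C\norm w_\Lip .
\end{equation}
Now \eqref{est1} follows from \eqref{id1} and item 3 of Lemma \ref{norms}. For \eqref{est2}, sum \eqref{id2} over $w=\xi_i$. The terms $D^2\cN[Y,Y]$ are controlled by \eqref{gauss} and \eqref{LPhi}. The remaining terms add up to $\partial_\Phi\cN[\sum_i\cL^2_{\xi_i}\Phi]$, which is controlled by admissibility.
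\end{proof}

\subsection{Transport Noise}\label{subs transport}

\begin{proof}[Proof of Proposition \ref{main prop} for $\cG=\cL$]
We use $\nabla\cL_wg=\cL_w\nabla g+\nabla g\nabla w$. It gives $z=\nabla\Delta^{-1}\tr(\nabla w\nabla f)$, and so by \eqref{moser}
\[
\norm z_s\lesssim\norm w_\Lip\norm f_s+\norm w_s\norm f_\Lip .
\]
As before, this proves \eqref{est1} and controls the terms in \eqref{id2} involving $Y$ and $\cL_w^2\Phi$. It remains to treat $\varrho$.

The field $\varrho$ has zero mean, and $\curl\varrho=\nabla z\nabla w-(\nabla z\nabla w)^T$. Its divergence is
\begin{align*}
\dv\varrho&=\cL_w\tr(\nabla w\nabla f)+\tr(\nabla z\nabla w)-\tr\big(\nabla w\nabla(\cL_wf-z)\big)\\
&=\tr\big(\nabla(\cL_ww)\nabla f\big)-2\tr(\nabla w\nabla w\nabla f)+2\tr(\nabla w\nabla z).
\end{align*}
The second derivatives of $f$ have cancelled. Write $\varrho_i$ for $\varrho$ with $w=\xi_i$. By \eqref{prod} and \eqref{gauss},
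\[
\sum_i\varrho_i=\nabla\pi+\varrho',\qquad\pi=\Delta^{-1}\tr(\nabla b\nabla f)=\Delta^{-1}\dv\cL_bf,\qquad\norm{\varrho'}_s\le C\norm f_s .
\]
So we must bound $DN(f)[\nabla\pi]$. If $p>2$, then $\psi=0$ and $\norm b_s\le K$. Hence $\norm{\nabla\pi}_s\le C\norm f_s$, which suffices.

If $p=2$, we know only that $\norm\pi_s\lesssim\norm b_{s-1}\norm f_s\le C\norm f_s$. In this case $\cN(\Phi,f)=\sum_jq_\Phi(f^j,f^j)$, where $q_\Phi$ is a symmetric bilinear form on scalar functions. Invariance under translations gives
\[
q_\Phi(\partial_j\pi,f^j)+q_\Phi(\pi,\partial_jf^j)+\partial_\Phi q_\Phi(\pi,f^j)[\partial_j\Phi]=0 .
\]
The middle terms sum to zero over $j$, because $\dv f=0$. Therefore
\[
|DN(f)[\nabla\pi]|\lesssim(1+\norm\psi_{s+1})\norm\pi_s\norm f_s\le C\norm f_s^2 .\qedhere
\]
\end{proof}

Item 3 of Lemma \ref{norms} was used only for the precise form of \eqref{est1}. For both noises, the same proof therefore shows that, uniformly in $\eps$,
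\begin{equation}\label{esteps}
N_\eps\text{ satisfies \eqref{est2}},\qquad|DN_\eps(f)[G_wf]|\le C\norm w_s\norm f_s^p .
\end{equation}
We also need the analogous estimates at the level of $L^2$.

\begin{lemma}\label{low}
In the setting of Proposition \ref{main prop} there is a quadratic form $Q\simeq\norm\cdot^2_{L^2}$ on $L^2_\sigma$, equal to $\norm\cdot_{L^2}^2$ if $\psi=0$, such that
\[
\Big|\sum_i\big(Q(G_i^2f,f)+Q(G_if)\big)\Big|\le CQ(f),\qquad|Q(G_wf,f)|\le C\norm w_\Lip Q(f).
\]
\end{lemma}

\begin{proof}
If $\cG=\cL$, take $Q=\norm\cdot_{L^2}^2$. Both left sides vanish by skew-symmetry. If $\cG=B$, take $Q=\mathcal Q(\Phi,\cdot)$, where
\[
\mathcal Q(\Phi,f)=\min\Big\{\int|A^T(f+h)|^2dx:\ h\in L^2,\ \curl h=0\Big\}.
\]
This functional is invariant, and is unchanged by adding a curl-free field to $f$. The minimiser solves a coercive linear equation on a fixed subspace, so $\mathcal Q$ is smooth in $\nabla\psi\in L^\infty$. Lemma \ref{identity} now applies as it did for $\cN$, with the directions $\cL_w\Phi$ and $\sum_i\cL_{\xi_i}^2\Phi$ measured in $\norm\cdot_\Lip$.
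\end{proof}

By density, these bounds extend to $f\in H^2_\sigma$, and to $f\in H^1_\sigma$ when $\psi=0$.

\subsection{Construction of the Coordinates}\label{subs coords}

\begin{lemma}\label{coords}
Under each of the hypotheses (a), (b), (c) there is an admissible map.
\end{lemma}

\begin{proof}
Under (a) take $\psi=0$. Otherwise $p=2$; put $r=s$ in case (b) and $r=s+\frac12$ in case (c). For large $\lambda$ we solve
\begin{equation}\label{corrector}
\lambda\Lambda^{2(r-s)}\psi=\sum_i\cL_{\xi_i}\eta_i,\qquad\eta_i=\xi_i+\cL_{\xi_i}\psi=\cL_{\xi_i}\Phi .
\end{equation}
Consider the Galerkin projection of \eqref{corrector} onto trigonometric polynomials of a given degree, and pair it with $\psi$ in $H^r$. By \eqref{KP},
\begin{align*}
\inner{\cL_{\xi_i}\eta_i}\psi_{H^r}&\le-\inner{\eta_i}{\eta_i-\xi_i}_{H^r}+C\norm{\xi_i}_{H^r}\norm{\eta_i}_{H^r}\norm\psi_{H^r}\\
&\le-\tfrac12\norm{\eta_i}_{H^r}^2+C\norm{\xi_i}_{H^r}^2\big(1+\norm\psi^2_{H^r}\big).
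\end{align*}
Since $2r-s\ge r$, for large $\lambda$ we obtain
\[
\lambda\norm\psi^2_{H^{2r-s}}+\sum_i\norm{\eta_i}^2_{H^r}\le C,
\]
with $C$ independent of $\lambda$ and of the degree. The same computation without the source term shows that the homogeneous Galerkin problem has only the zero solution. The Galerkin problems are thus solvable, and a weak limit solves \eqref{corrector} with the same bound.

For large $\lambda$ we have $\norm\psi_s\le\delta$, and $\sum_i\cL_{\xi_i}^2\Phi=\lambda\Lambda^{2(r-s)}\psi\in H^s$. In case (c), $2r-s=s+1$ and we are done. In case (b), $(\nabla\Phi)a=\sum_i\eta_i\otimes\xi_i\in H^s$ and $a^{-1}\in H^s$. Hence $\psi\in H^{s+1}$ here too.
\end{proof}

Let $\rho\ge0$ be a Schwartz function on $\R^d$ with integral one and compactly supported Fourier transform. Put $J_nf=\int\tau_hf\,\rho(h)\,dh$, where $\tau_hf=f(\cdot-2^{-n}h)$. Then $J_n$ is a contraction on every space used here, and
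\begin{equation}\label{rate}
\norm{f-J_nf}_\Lip\lesssim2^{-\gamma n}\norm f_s .
\end{equation}

\begin{lemma}\label{mollify}
If $\Phi$ is admissible for $(\xi_i)$, then $\Phi^n=\id+J_n\psi$ is admissible for $\xi^n_i=J_n\xi_i$, with a bound independent of $n$.
\end{lemma}

\begin{proof}
Only $\sum_i\cL^2_{\xi_i^n}\Phi^n$ needs attention. As in [\cite{CET}], write
\[
\cC(f,g):=J_nf\,J_ng-J_n(fg)=-\frac12\iint(\tau_hf-\tau_{h'}f)(\tau_hg-\tau_{h'}g)\rho(h)\rho(h')\,dh\,dh' .
\]
We have $\norm{\tau_hf-\tau_{h'}f}_{s-1}\lesssim2^{-n}|h-h'|\norm f_s$, and $\cC(f,g)$ has frequencies of size $O(2^n)$. So \eqref{prod} and Bernstein's inequality give
\[
\norm{\cC(f,g)}_s\lesssim\norm f_s\norm g_{s-1},\qquad\norm{\cC(f,g)}_{s+1}\lesssim\norm f_s\norm g_s .
\]
With $\eta_i=\cL_{\xi_i}\Phi$ and the evident contraction of indices,
\[
\cL_{\xi_i^n}^2\Phi^n=J_n\cL_{\xi_i}^2\Phi+\cC(\xi_i,\nabla\eta_i)+\cL_{\xi_i^n}\cC(\xi_i,\nabla\psi).
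\]
The last two terms are bounded in $W^{s,p}$ by $C\norm{\xi_i}_s^2$, and we sum using \eqref{gauss}.
\end{proof}

\section{Strong Solutions of the Stochastic Euler Equation}\label{sec sol}

We now prove Theorem \ref{main}. Fix an admissible $\Phi$. A superscript $n$ on $G_i$, $N$, $N_\eps$ or $Q$ means that it is built from $(\xi_i^n)$ and $\Phi^n$. By Lemma \ref{mollify}, the estimates of Section \ref{sec noise} are uniform in $n$. We construct global smooth approximations, show that they converge pathwise, and define $\Theta$ as the time at which this convergence ends.

\subsection{Uniform Estimates for the Regularised Equation}

Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Consider
\begin{equation}\label{approx}
\begin{gathered}
du^n=\Big(-G_{w^n}u^n+\frac12\sum_i(G^n_i)^2u^n\Big)dt+\sum_iG_i^nu^n\,dW^i,\qquad u_0^n=\mathbf 1_{\{\norm{u_0}_s\le2^n\}}J_nu_0,\\
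w^n=\chi\big(2^{-n}(\norm{u^n}_{L^2}+\norm v_{L^2})\big)\,J_n(u^n+v).
\end{gathered}
\end{equation}

\begin{lemma}
Equation \eqref{approx} has a global solution with continuous paths in every $H^\ell_\sigma$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $n$, and we use Proposition \ref{main prop} and Lemma \ref{low} with $p=2$ and $\psi=0$. This is possible for every integer exponent $\ell>1+d/2$, since the $\xi_i^n$ have bounded degree.

Add $\nu\Delta u^n$ to the drift, where $0<\nu\le1$. By \eqref{Gbound} and the cut-off, the nonlinear term is globally Lipschitz from $L^2_\sigma$ to $H^{-1}$. Proposition \ref{variational}, in the triple $H^1_\sigma\subset L^2_\sigma\subset H^{-1}_\sigma$, gives a solution $u^\nu$.

Now freeze $w^n$, which is bounded in every $C^\ell$. The resulting linear equation satisfies the hypotheses of Proposition \ref{variational} in $H^{\ell+1}_\sigma\subset H^\ell_\sigma\subset H^{\ell-1}_\sigma$. Here $H^\ell_\sigma$ carries the norm of Proposition \ref{main prop}, which is given by a Fourier multiplier, so that $\Delta$ is dissipative. By uniqueness $u^\nu$ is smooth. The same estimates, with the Burkholder--Davis--Gundy and Gr\"onwall inequalities, bound $\E\sup_{[0,T]}\norm{u^\nu}_{H^\ell}^2$ uniformly in $\nu$.

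For $U=u^\nu-u^{\nu'}$, the drift of $\norm U_{L^2}^2$ is at most
\[
C\big(1+\norm{u^\nu}_{H^1}\big)\norm U_{L^2}^2+C(\nu+\nu')\big(\norm{u^\nu}^2_{H^1}+\norm{u^{\nu'}}_{H^1}^2\big).
\]
Hence, for every stopping time $\tau\le T$,
\[
\E\Big[e^{-C\int_0^\tau(1+\norm{u^\nu}_{H^1})dt}\norm{U_\tau}_{L^2}^2\Big]\le C_T(\nu+\nu').
\]
So as $\nu\to0$ the family $(u^\nu)$ is Cauchy in probability in $C([0,T];L^2)$, and by interpolation in every $C([0,T];H^\ell)$. The limit solves \eqref{approx}.
\end{proof}

Apply It\^o's formula to $L^n=\log(1+N^n(u^n))$. By \eqref{est1} and \eqref{gauss}, $\sum_i|DN^n(f)[G_i^nf]|^2\le C\norm f_s^{2p}$. Together with \eqref{est2} and \eqref{est1}, this gives
\begin{equation}\label{logito}
dL^n=\beta^n\,dt+dM^n,\qquad|\beta^n|\le C\big(1+\norm v_s+\norm{u^n}_\Lip\big),\qquad d[M^n]\le C\,dt,
\end{equation}
where $M^n$ is a martingale starting at zero. Consequently, for $t\le T$,
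\begin{equation}\label{apriori}
\log(e+\norm{u^n_t}_s)\le C_{\omega,T}+C\int_0^t\norm{u^n}_\Lip\,dt'+C|M^n_t| ,
\end{equation}
where $C_{\omega,T}$ is finite and depends on $\omega$ only through $u_0$ and $v$.

\subsection{Cauchy Property}

The next lemma covers two cases. Either $\bar u=u^{n+1}$ and $\tau=\infty$, or $(\bar u,\tau)$ is a fixed local strong solution.

\begin{lemma}\label{compare}
There is $\kappa>0$ such that the following holds almost surely. For all $T,R<\infty$ there is $n_0=n_0(\omega,T,R)$ such that, if $n\ge n_0$, $t\le T\wedge\tau$, and at least one of $u^n,\bar u$ is bounded by $R$ in $\norm\cdot_\Lip$ on $[0,t]$, then
\[
\sup_{[0,t]}\norm{u^n-\bar u}_\Lip\le2^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
Let $\bar J=J_{n+1}$ in the first case and $\bar J=I$ in the second, and put $\bar G_i=G_{\bar J\xi_i}$. Define
\[
\sigma_n=\tau\wedge\inf\{t:\norm{u^n_t}_s+\norm{\bar u_t}_s+\norm{v_t}_s\ge2^{\gamma n/6}\}.
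\]
For large $n$ the cut-offs are inactive before $\sigma_n$. There $U=u^n-\bar u$ solves
\[
dU=\Big(-G_{w^n}U-G_{J_nU}\bar u+\frac12\sum_i(G_i^n)^2U+E_0\Big)dt+\sum_i(G_i^nU+E_i)\,dW^i,
\]
where
\[
E_i=(G_i^n-\bar G_i)\bar u,\qquad E_0=-G_{(J_n-\bar J)(\bar u+v)}\bar u+\frac12\sum_i\big((G_i^n)^2-\bar G_i^2\big)\bar u .
\]
By \eqref{gauss}, \eqref{Gbound} and \eqref{rate},
\[
\Big(\sum_i\norm{E_i}^2_{L^2}\Big)^{1/2}+\norm{E_0}_{H^{-1}}\le C2^{-\gamma n}2^{\gamma n/3}.
\]
If $p=2$ then $s>2$, the bound on $E_0$ holds in $L^2$, and $U$ is an $L^2$-valued semimartingale. If $p>2$ then $Q^n=\norm\cdot_{L^2}^2$, and we use the variational It\^o formula. In either case we can apply It\^o's formula to $Q^n(U)$.

Put $\epsilon_n=2^{-\gamma n/2}$. Since $\norm U_{H^1}\le C2^{\gamma n/6}$, the terms containing $E_0$ or $E_i$ contribute at most $C\epsilon_n$ to the drift. By Lemma \ref{low} and \eqref{Gbound}, the whole drift is at most
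\[
C\big(1+\norm v_s+\norm{u^n}_\Lip+\norm{\bar u}_\Lip\big)Q^n(U)+C\epsilon_n .
\]
The rate of quadratic variation is at most $C(\epsilon_n+Q^n(U))^2$. Hence, for $t\le\sigma_n$,
\begin{equation}\label{logdiff}
\log\frac{\epsilon_n+Q^n(U_t)}{\epsilon_n+Q^n(U_0)}\le C\int_0^t\big(1+\norm v_s+\norm{u^n}_\Lip+\norm{\bar u}_\Lip\big)dt'+\tilde M^n_t,
\end{equation}
where $\tilde M^n$ is a martingale with $d[\tilde M^n]\le C\,dt$.

Fix $\omega$ for which the first part of \eqref{mart} holds for $(M^n)$ and $(\tilde M^n)$, for every $T$. For large $n$, \eqref{rate} gives $Q^n(U_0)\le\epsilon_n$ and $\norm{U_0}_\Lip<1$. Let $t_*\le t$ be the largest time such that $\norm U_\Lip\le1$ on $[0,t_*]$. On this interval both $u^n$ and $\bar u$ are bounded by $R+1$ in $\norm\cdot_\Lip$. By \eqref{apriori}, or by continuity for a fixed local solution, their $W^{s,p}$ norms are at most $2^{o(n)}$ there. The term $o(n)$ depends only on $\omega,T,R$.

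Thus $\sigma_n\ge t_*$ for large $n$, and \eqref{logdiff} gives $\norm U_{L^2}\le2^{-\gamma n/4+o(n)}$ on $[0,t_*]$. For some $\vartheta>0$ we have $\norm U_\Lip\lesssim\norm U_{L^2}^\vartheta\norm U_s^{1-\vartheta}$. With $\kappa=\gamma\vartheta/8$ we conclude that $\norm U_\Lip\le2^{-\kappa n}<1$ on $[0,t_*]$ for large $n$. This forces $t_*=t$.
\end{proof}

\subsection{Existence of the Limit}

Define the random interval
\[
\mathcal T=\Big\{t\ge0:\ \liminf_{n\to\infty}\ \sup_{[0,t]}\norm{u^n}_\Lip<\infty\Big\}.
\]

\begin{lemma}\label{limit}
Almost surely $\mathcal T=[0,\Theta)$, where $\Theta>0$ is a stopping time. For each $t<\Theta$, the sequence $u^n$ converges in $C([0,t];W^{1,\infty})$ to a limit $u$, which is bounded and weakly continuous in $W^{s,p}$ on $[0,t]$. On $\{\Theta<\infty\}$ we have $\sup_{[0,\Theta)}\norm u_\Lip=\infty$.
\end{lemma}

\begin{proof}
Let $t\in\mathcal T$, with lower limit less than $R$. Choose $n\ge n_0(\omega,t,R+1)$ such that $u^n$ is bounded by $R$ on $[0,t]$ and $\sum_{j\ge n}2^{-\kappa j}\le1$. By Lemma \ref{compare} and induction, all later approximations are bounded by $R+1$, and they converge in $C([0,t];W^{1,\infty})$.

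By \eqref{mart} there is a subsequence, depending on $\omega$, along which $\sup_{[0,t+1]}|M^n|$ is bounded. Along it, \eqref{apriori} bounds $u^n$ in $C([0,t];W^{s,p})$. This gives the boundedness and weak continuity of $u$. Moreover $\norm{u^n}_\Lip\le Ce^{L^n}$, so along this subsequence \eqref{logito} gives
\[
L^n_{t_1}\le C_\omega+C\int_t^{t_1}e^{L^n}dt',\qquad t\le t_1\le t+1 .
\]
Thus $L^n$ stays bounded on a common interval beyond $t$. Since $0\in\mathcal T$, it follows that $\mathcal T=[0,\Theta)$ with $\Theta>0$. Also $\{t<\Theta\}=\{t\in\mathcal T\}\in\mathcal F_t$.

Suppose that $\Theta<\infty$ and $\norm u_\Lip\le R$ on $[0,\Theta)$. Choose $n_1\ge n_0(\omega,\Theta,R+2)$ with $\sum_{j\ge n_1}2^{-\kappa j}\le1$. Given $t<\Theta$ and $n\ge n_1$, there is $n'>n$ such that $u^{n'}$ is bounded by $R+1$ on $[0,t]$. Applying Lemma \ref{compare} downwards from $n'$ shows that $u^n$ is bounded by $R+2$ on $[0,t]$. Letting $t\uparrow\Theta$ gives $\Theta\in\mathcal T$, a contradiction.
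\end{proof}

\subsection{Continuity in Time}

\begin{lemma}
Almost surely $u\in C([0,\Theta);W^{s,p}_\sigma)$.
\end{lemma}

\begin{proof}
By weak continuity and uniform convexity, it suffices to show that $N(u_t)$ is continuous in $t$. For $\eps\in\{1/j:j\in\mathbb N\}$ put
\[
L^{n,\eps}=\log\big(1+N^n(u^n)+N_\eps^n(u^n)\big).
\]
By \eqref{esteps}, its drift is bounded in absolute value by $C(1+\norm v_s+\norm{u^n}_s)$, and its martingale part satisfies $d[M^{n,\eps}]\le C\,dt$. Here $C$ is independent of $n$ and $\eps$. By \eqref{mart} and Fatou's lemma, almost surely for every $T$,
\[
Z_T:=\liminf_{\eps\to0}\,\liminf_{n\to\infty}\big(\norm{M^n}_{C^{1/4}[0,T]}+\norm{M^{n,\eps}}_{C^{1/4}[0,T]}\big)<\infty .
\]
Fix such an $\omega$ and $t<\Theta\wedge T$. Choose a sequence $\eps\to0$, and for each of its terms a subsequence of $n$, along which the bracket is at most $Z_T+1$. By \eqref{apriori}, these $u^n$ are bounded in $C([0,t];W^{s,p})$ independently of $n$ and $\eps$. Hence the functions
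\[
N^n_\eps(u^n)=e^{L^{n,\eps}}-e^{L^n}
\]
are bounded in $C^{1/4}[0,t]$, independently of $n$ and $\eps$.

For fixed $\eps$ they converge pointwise to $N_\eps(u)$. Indeed $J_n\psi\to\psi$ in $W^{s,p}$, $u^n\rightharpoonup u$ weakly at each time, and $S^\Phi_\eps$ is compact. As $\eps\to0$, $S_\eps^\Phi\to I$ strongly, so $N_\eps(u)\to N(u)$ pointwise. Therefore $N(u)\in C^{1/4}[0,t]$.
\end{proof}

\subsection{Maximality, Blow-Up and the Final Steps of Theorem \ref{main}}

The process $u$ is adapted, as a limit of adapted processes. By Lemma \ref{limit}, the stopping times
\[
\tau_j=j\wedge\inf\{t<\Theta:\norm{u_t}_\Lip\ge\norm{u_0}_\Lip+j\}
\]
satisfy $0<\tau_j<\Theta$ and increase to $\Theta$. On $[0,\tau_j]$ the cut-offs in \eqref{approx} are eventually inactive. By \eqref{Gbound}, the drifts converge almost surely in $C([0,\tau_j];H^{-1})$ and the stochastic integrands in $C([0,\tau_j];\ell^2(L^2))$. The stochastic integrals then converge in probability, so $(u_{\cdot\wedge\tau_j},\tau_j)$ is a local strong solution.

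Let $(\bar u,\tau)$ be any local strong solution. It is bounded in $\norm\cdot_\Lip$ on $[0,\tau]$, so Lemma \ref{compare} gives $u^n\to\bar u$ in $C([0,\tau];W^{1,\infty})$. Hence $\tau\in\mathcal T$ and $\bar u=u$ on $[0,\tau]$. Thus $(u,\Theta)$ is maximal.

For the blow-up criterion, fix $\omega$ with $\Theta<T<\infty$. Pass to the limit in \eqref{apriori} along a subsequence for which $\sup_{[0,T]}|M^n|$ is bounded, and use \eqref{log}. For all $t<\Theta$,
\[
\log(e+\norm{u_t}_s)\le C'_{\omega,T}+C\int_0^t\norm{\curl u}_{B^0_{\infty,\infty}}\log(e+\norm u_s)\,dt' .
\]
If $\int_0^\Theta\norm{\curl u}_{B^0_{\infty,\infty}}dt$ were finite, Gr\"onwall's inequality would bound $\norm u_s$ on $[0,\Theta)$. This contradicts Lemma \ref{limit}, and item 1 follows.

Finally, by \eqref{prod} a local strong solution is a semimartingale in $L^2$ if $s\ge2$, and in $H^1$ if $s\ge3$. By \eqref{Gbound}, $G_iu$ is then a semimartingale in $H^{-1}$ or $L^2$ respectively, and $d[G_iu,W^i]=G_i^2u\,dt$. So \eqref{ito} is the identity \eqref{strat} in that space. This completes the proof of Theorem \ref{main}.\qed

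\begin{remark}
If $d=2$ and $\cG=B$, the vorticity of $u^n$ is transported by divergence-free fields, so its $L^q$ norms are constant in time. Item 1 then gives $\Theta=\infty$ under each of (a), (b), (c).
\end{remark}

\section{Optimality of the Noise Regularity}\label{sec opt}

This section proves Theorem \ref{optimal}, so that $p=2$ and $\cG=\cL$. If $(u,\tau)$ is a local strong solution and $0<\eta\le1$, then by decreasing $\tau$ we may assume that
\begin{equation}\label{near}
0<\tau\le1,\qquad\norm{u_t-u_0}_s\le\eta\quad\text{on }[0,\tau].
\end{equation}

\subsection{Kraichnan Noise}

Each field satisfies $\cL_{\xi_i}\xi_i=0$, so sufficiency is case (a) of Theorem \ref{main}. For necessity let $(u,\tau)$ satisfy \eqref{near}, and define
\[
\varpi(l)=\big((1+|l|^2)^{-1}+\eps\big)^{-s},\qquad\mathsf Q(f)=\sum_l\varpi(l)|\hat f_l|^2 .
\]
The weight is bounded. Uniformly in $0<\eps\le1$ it satisfies $|\nabla^j\varpi^{1/2}(l)|\lesssim(1+|l|)^{s-j}$ for $j\le2$. In particular
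\[
|\varpi^{1/2}(l)-\varpi^{1/2}(l')|\lesssim|l-l'|\big((1+|l'|)^{s-1}+|l-l'|^{s-1}\big).
\]
Commuting $\varpi^{1/2}(D)$ with $\cL_u$ and using Young's inequality gives $|\mathsf Q(\cL_uu,u)|\lesssim\norm u_s^3$. It\^o's formula therefore yields
\begin{equation}\label{Sbound}
\E\int_0^\tau\mathsf S(u_t)\,dt\le C,\qquad\mathsf S(f)=\sum_i\big(\mathsf Q(G_i^2f,f)+\mathsf Q(G_if)\big),
\end{equation}
with $C$ independent of $\eps$.

Let $P_k$ be the orthogonal projection onto $k^\perp$. The operator $f\mapsto\cP(e^{ik\cdot x}a_{k,j}\cdot\nabla f)$ sends the mode $\hat f_l$ to $i(a_{k,j}\cdot l)P_{k+l}\hat f_l$ at frequency $k+l$. Combining each sine with its cosine, and using $\theta_k=\theta_{-k}$, we find
\[
\mathsf S(f)=\sum_{k,l}\theta_k^2|P_kl|^2|P_{k+l}\hat f_l|^2\big(\varpi(k+l)-\varpi(l)\big).
\]
Consider first $|k|\le|l|/2$. Since $\hat f_l\perp l$, we have $|P_{k+l}\hat f_l|^2=|\hat f_l|^2(1+O(|k|^2/|l|^2))$. Also
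\[
|\varpi(l+k)+\varpi(l-k)-2\varpi(l)|\lesssim|k|^2|l|^{2s-2}.
\]
Pairing $k$ with $-k$, these terms total $O(\sum_k\theta_k^2|k|^2\norm f_s^2)$. For $|k|>|l|/2$, the terms containing $-\varpi(l)$ obey the same bound, because $|P_kl|\le2|k|$.

All remaining terms are non-negative. We keep those with $l\in\{e_1,e_1+e_2\}$ and $|k|\ge k_0$. No two of the vectors $e_1$, $e_2$, $e_1+e_2$, $e_1-e_2$ are parallel. By compactness of the sphere, for large $k_0$ and small $\eta$,
\[
\sum_{l\in\{e_1,e_1+e_2\}}|P_kl|^2|P_{k+l}\hat u_l(t)|^2\ge c>0,\qquad|k|\ge k_0,\quad t\le\tau .
\]
As $\varpi(k+l)\simeq\varpi(k)$ for these $l$, \eqref{Sbound} gives $\E\tau\sum_{|k|\ge k_0}\theta_k^2\varpi(k)\le C$. Letting $\eps\to0$ shows that $\sum_k\theta_k^2|k|^{2s}<\infty$, which proves item 1.\qed

\subsection{The Half Derivative}

The rough part of the It\^o corrector normally averages out along the motion of a particle. We use the drift to prevent this, by locking the phase of an oscillation.

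\emph{The coefficients.} All fields depend only on $(x_1,x_2)$, and $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$. Choose disjoint discs $D_n\subset(-1,1)^2$ that shrink towards the origin. Let $\chi_n\in C_c^\infty(D_n)$ equal one on a disc $D_n'$, and let $\zeta_n\in C_c^\infty(D_n')$ be non-negative with integral one. Put $V_n=-\nabla^\perp(\chi_nx_2)$, and choose $0<\epsilon_n\le1$ with $\epsilon_n\norm{V_n}_{C^n}\le2^{-n}$. For large integers $\lambda_n$ define
\[
\kappa_n=(\epsilon_n\lambda_n)^{1/2},\qquad c_n=\kappa_n/\lambda_n,\qquad a_n=\lambda_n^{-s-1/2}\log\lambda_n,
\]
\[
\xi_n=c_nV_n+a_n\lambda_n^{-1}\nabla^\perp\big(\chi_n\sin(\lambda_nx_1)\big),\qquad v_t=\sum_n\epsilon_n\sin(\beta^n_t)V_n,
\]
where
\[
d\beta^n=-\kappa_n^2\sin\beta^n\,dt+\kappa_n\,dW^n,\qquad\beta^n_0=0 .
\]
The drift $v$ has the stated properties. Below, $C_n$ denotes constants that do not depend on $\lambda_n$. We have
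\[
\norm{\xi_n}_{H^{s+1/2-1/n}}\le C_n\big(\lambda_n^{-1/2}+\lambda_n^{-1/n}\log\lambda_n\big).
\]
We take $\lambda_n$ so large that this is at most $2^{-n}$ and that $\kappa_n\ge n$. One further largeness condition is imposed below. Then $\sum_n\norm{\xi_n}_{H^r}^2<\infty$ for every $r<s+\frac12$.

\emph{Reduction to a scalar equation.} Suppose that $(u,\tau)$ is a local strong solution satisfying \eqref{near}. Since the $G_n$ are skew-symmetric, the $L^2$ estimate for a difference gives pathwise uniqueness. Comparing $u$ with its translates shows that it is independent of $x_3,\dots,x_d$. The pair $(u^1,u^2)$ then solves the two-dimensional equation with zero datum, and vanishes by conservation of energy. So $\vartheta=u^3$ satisfies on $\T^2$
\[
d\vartheta=\Big(-\cL_v\vartheta+\frac12\sum_n\cL_{\xi_n}^2\vartheta\Big)dt+\sum_n\cL_{\xi_n}\vartheta\,dW^n,\qquad\vartheta_0=\sin x_2 .
\]

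\emph{An oscillating test function.} Fix $n$ and drop it from the notation. On $D'$ we have $\xi=ce_1+a\cos(\lambda x_1)e_2$ and $v=\epsilon\sin(\beta)e_1$, and all the other noise fields vanish. Write $\inner\vartheta g=\int_{\T^2}\vartheta g\,dx$, and put
\[
Z_t=e^{i\beta_t}\inner{\vartheta_t}{\zeta e^{i\lambda x_1}}.
\]
Since $\lambda c=\kappa$ and $\lambda\epsilon=\kappa^2$, the terms in which a derivative falls on $e^{i\lambda x_1}$ cancel against those from $e^{i\beta}$. It\^o's formula gives
\[
dZ=e^{i\beta}\big\langle\vartheta,\big(\epsilon\sin(\beta)\,\partial_1\zeta+\tfrac12\cL_\xi^2\zeta\big)e^{i\lambda x_1}\big\rangle dt-e^{i\beta}\inner\vartheta{(\cL_\xi\zeta)e^{i\lambda x_1}}\,dW,
\]
where $\cL_\xi\zeta=c\,\partial_1\zeta+a\cos(\lambda x_1)\partial_2\zeta$ and
\[
\cL_\xi^2\zeta=c^2\partial_1^2\zeta+2ca\cos(\lambda x_1)\partial_1\partial_2\zeta+a^2\cos^2(\lambda x_1)\partial_2^2\zeta-a\kappa\sin(\lambda x_1)\partial_2\zeta .
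\]
For fixed smooth $g$ and $j\ge1$, \eqref{near} gives $|\inner\vartheta{ge^{ij\lambda x_1}}|\le C_g\lambda^{-s}$. Also $a\le\lambda^{-s}$, $c\le1$ and $a\kappa\le1$. Hence $Z$ and the stochastic integrand are bounded by $C_n\lambda^{-s}$. So is each part of the drift, except the one coming from the last term of $\cL_\xi^2\zeta$. As $\sin(\lambda x_1)e^{i\lambda x_1}=\frac i2(1-e^{2i\lambda x_1})$, that part equals
\[
\tfrac i4\,a\kappa\,e^{i\beta}\inner{\partial_2\vartheta}\zeta
\]
up to an error of at most $C_n\lambda^{-s}$. Dividing by $a\kappa=\epsilon^{1/2}\lambda^{-s}\log\lambda$, we obtain
\begin{equation}\label{small}
\E\Big|\int_0^\tau e^{i\beta^n_t}\inner{\partial_2\vartheta_t}{\zeta_n}\,dt\Big|\le\frac{C_n}{\epsilon_n^{1/2}\log\lambda_n}.
\end{equation}
The constant $C_n$ depends only on $\zeta_n$, $s$ and $\norm{u_0}_s$, and not on the supposed solution. We may therefore choose $\lambda_n$ in advance so that the right side tends to zero.

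\emph{The contradiction.} In law, $\beta^n_t=\beta^*_{\kappa_n^2t}$, where $d\beta^*=-\sin\beta^*\,dt+dW$. This diffusion is ergodic on the circle, with invariant density proportional to $e^{2\cos\beta}$. Hence
\[
\E\sup_{t\le1}\Big|\int_0^te^{i\beta^n}dt'-\mu t\Big|\to0,\qquad\mu=\frac{\int_0^{2\pi}\cos\beta\,e^{2\cos\beta}d\beta}{\int_0^{2\pi}e^{2\cos\beta}d\beta}>0 .
\]
We have $\partial_2\vartheta_0(0)=1$ and $H^s\subset C^1$. So for small $\eta$ in \eqref{near} and all large $n$, $|\inner{\partial_2\vartheta_t}{\zeta_n}-1|\le\mu/2$ on $[0,\tau]$. The left side of \eqref{small} then has lower limit at least $\mu\,\E\tau/2>0$. This contradiction proves item 2 of Theorem \ref{optimal}.\qed

\appendix
\section{Appendix}\label{app}

We use the following special case of the variational theory of Pardoux and of Krylov and Rozovskii.

\begin{proposition}\label{variational}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $\mathsf A(t,\omega,\cdot):V\to V^*$ and $\mathsf B(t,\omega,\cdot):V\to\ell^2(H)$ be progressively measurable, Lipschitz uniformly in $(t,\omega)$, and zero at zero. Suppose that for some constants $c,C>0$,
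\[
2\inner{\mathsf Af-\mathsf Ag}{f-g}+\norm{\mathsf Bf-\mathsf Bg}_{\ell^2(H)}^2\le C\norm{f-g}_H^2-c\norm{f-g}_V^2 .
\]
Then for every $\mathcal F_0$-measurable $f_0\in L^2(\Omega;H)$, the equation $df=\mathsf Af\,dt+\sum_i\mathsf B_if\,dW^i$ has a unique solution in $L^2(\Omega;C([0,T];H)\cap L^2([0,T];V))$.

Moreover, let $f$ be any process in this class with $df=F\,dt+\sum_iF_i\,dW^i$, where $F$ and $(F_i)$ are progressively measurable and square integrable in $V^*$ and $\ell^2(H)$ respectively. Then
\[
d\norm f_H^2=\Big(2\inner Ff+\sum_i\norm{F_i}_H^2\Big)dt+2\sum_i\inner{F_i}f_H\,dW^i .
\]
\end{proposition}

\begin{proof}
See [\cite{PR}] Theorems 4.2.4 and 4.2.5.
\end{proof}

\end{document}
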